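# A short proof of the Chen–Young blow-up theorem for the inhomogeneous nonlinear wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Young proved that smooth solutions of $v_{tt}+P(v,x)_{xx}=0$, of any amplitude, blow up when the initial compression is strong enough. Their proof constructs decoupled Riccati equations. We show that decoupling is unnecessary: one identity for the pressure gradient and a maximum argument suffice. The proof gives an explicit threshold and lifespan, and neither depends on second $x$-derivatives of the pressure law.

## 1. Introduction

We write the equation as the system

$$
v_t-u_x=0,\qquad u_t+p_x=0,\qquad p=P(v,x),\qquad P_v<0<P_{vv}. \tag{1}
$$

The wave speed is $c=\sqrt{-P_v}$. Subscripts $t,x$ on lower-case quantities denote derivatives along the solution, while $P_x$ is the partial derivative of the pressure law.

### The Chen–Young theorem

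The statement in [4] uses the coordinates $h=\int_v^{v^*}c\,dv$ and $\mu=x$ on the $(v,x)$-plane, and the quantities

$$
I=\int_{h_0}^h \frac{\sqrt c}{2}\Big(\frac{p_\mu}{c}\Big)_h dh,\qquad
y=\sqrt c\,(u+h)_x+\frac{p_\mu}{\sqrt c}-I,\qquad
q=\sqrt c\,(u-h)_x-\frac{p_\mu}{\sqrt c}+I .
$$

The standing assumptions are that $P$ is $C^3$, with derivative bounds and sign conditions uniform in $x$. The solution is assumed to take values in a compact set $\mathcal K$, uniformly in $x$. Quantitatively, on the range of states considered, which includes the interval of integration in $I$,

$$
\begin{gathered}
|h|<B_1,\quad A_2<c<B_2,\quad A_3<c_h<B_3,\quad |c_\mu|<B_4,\quad |p_\mu|<B_7,\\
|c_{\mu\mu}|<B_5,\quad |c_{h\mu}|<B_6,\quad |p_{\mu\mu}|<B_8,
\end{gathered}\tag{2}
$$

where the $A_i$ and $B_i$ are positive constants.

**Theorem A** (Chen–Young [4, Theorem 3]). *Let $(u,v)$ be a smooth solution of (1) ($C^2$ suffices), with maximal existence time $T_*$ and values in $\mathcal K$. There is $N>0$, depending only on $\mathcal K$, such that if $y<-N$ or $q<-N$ somewhere at $t=0$, then $T_*<\infty$ and*

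$$
\sup_x\max\{|u_x|,|v_x|\}\to\infty\qquad\text{as }t\to T_*.
$$

### Previous proofs

Lax [10] treated $P=P(v)$ by finding an integrating factor that gives a Riccati equation along each characteristic. John [9] and Liu [12] treated general systems with small data. Chen [1] extended Lax's method to large solutions for a polytropic gas with varying entropy, and Theorem A extends it to general $P(v,x)$.

The proof in [4] has four stages:

1. Rewrite the system in the coordinates $(h,\mu)$.
2. Derive coupled equations for two gradient variables.
3. Decouple them with an integrating factor and the corrector $I$. This gives $y'=a_0+a_1y-a_2y^2$ and a similar equation for $q$.
4. Bound the roots of perturbed versions of these quadratics, and integrate along a characteristic.

The third stage differentiates $I$, so the threshold involves second $x$-derivatives of the pressure law.

Later work removes a priori assumptions on the solution for particular classes of pressure laws. See Chen–Young–Zhang [5], Chen–Pan–Zhu [3] and Zheng [13]. These papers also rest on the decoupled equations, and I know of no earlier proof of Theorem A that avoids them.

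### What is new

Since $P_v\ne0$, we can define functions $k$ and $b$ on the $(v,x)$-plane by

$$
dc=kc\,dp+b\,dx. \tag{3}
$$

Explicitly, $k=P_{vv}/(2P_v^2)$ measures the nonlinearity and $b=\frac c2(P_x/P_v)_v$ measures the inhomogeneity. Put

$$
\kappa=k\,c^{7/4},\qquad W=c^{-7/4}\big(p_t+c\,|p_x|\big).
$$

**Theorem 1.** *Let $P$ be $C^2$, and let $(u,v)$ be a $C^2$ solution of (1) on $\mathbb R\times[0,T)$, where $0<T\le\infty$. Suppose that along the solution*

$$
c\le c_1,\qquad \kappa\ge\kappa_0,\qquad |b|\le b_1
$$

*for positive constants $c_1,\kappa_0,b_1$. Put $M=7b_1/\kappa_0$. If $W_0:=W(x_0,0)>M$ for some $x_0$, then*

$$
T\le T_0:=\frac{4}{\kappa_0(W_0-M)},
$$

*and for $0\le t<T$,*

$$
\max_{|x-x_0|\le c_1t}W(x,t)\ \ge\ \varphi(t):=M+\frac{4}{\kappa_0(T_0-t)}. \tag{4}
$$

Section 2 is the whole proof of Theorem 1. It uses no change of coordinates, corrector, decoupling, root estimate or integration along characteristics. Section 3 translates the result into the notation of Theorem A. The quantities $h$ and $I$ appear there only because that theorem is stated in terms of them.

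Two ingredients have precedents. Measuring compression by $p_t\mp cp_x$ comes from [1, 4]. For a polytropic gas, Chen [2, §4] combined a weight different from Lax's with an invariant region to bound *rarefaction*, and hence to bound the density from below. Our argument is a time-reversed relative of his. The new point is the factorization (6). It shows, for every pressure law, that such a weight makes the stronger of the two *compressions* grow quadratically, whatever the other one does.

## 2. Proof of Theorem 1

**Step 1: an identity.** Fix $\sigma\in\{1,-1\}$ and set

$$
D=\partial_t+\sigma c\,\partial_x,\qquad f=p_t-\sigma cp_x,\qquad g=p_t+\sigma cp_x .
$$

By (3), we have $c_t=kcp_t$ and $Dc=c\,(kg+\sigma b)$. By (1), we have $p_t=-c^2u_x$ and $u_t=-p_x$, so

$$
p_{tt}-c^2p_{xx}=-2cc_tu_x=2kp_t^2.
$$

Since $2p_t=f+g$ and $-2\sigma cp_x=f-g$, it follows that

$$
\begin{aligned}
2Df&=2(p_{tt}-c^2p_{xx})-2\sigma p_x\,Dc\\
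&=k(f+g)^2+(f-g)(kg+\sigma b)\\
&=kf^2+3kfg+\sigma b\,(f-g).
\end{aligned}\tag{5}
$$

Let $F=c^{-7/4}f$ and $G=c^{-7/4}g$. Then

$$
\begin{aligned}
4c^{7/4}DF&=4Df-7f\,(kg+\sigma b)\\
&=2kf^2-kfg-\sigma b\,(5f+2g)\\
&=f\,(kf-7\sigma b)+(f-g)(kf+2\sigma b).
\end{aligned}
$$

As $kf=\kappa F$, this reads

$$
\boxed{\,4DF=F\,(\kappa F-7\sigma b)+(F-G)(\kappa F+2\sigma b).\,} \tag{6}
$$

Note that $W=\max\{F,G\}$, and that changing the sign of $\sigma$ exchanges $F$ and $G$.

**Step 2: a maximum argument.** On $[0,T_0)$ the function $\varphi$ satisfies

$$
\varphi(0)=W_0,\qquad \varphi>M,\qquad 4\varphi'=\kappa_0(\varphi-M)^2.
$$

Fix $t_1$ with $0\le t_1<\min\{T,T_0\}$. The set

$$
E=\{(x,t):\ 0\le t\le t_1,\ \ |x-x_0|\le c_1t,\ \ W(x,t)\ge\varphi(t)\}
$$

is compact and contains $(x_0,0)$. Choose $(\bar x,\bar t)\in E$ with $\bar t$ largest. We claim that $\bar t=t_1$.

Choose $\sigma$ so that $F=W$ at $(\bar x,\bar t)$. At that point, $F\ge G$ and $\kappa F\ge\kappa_0\varphi>7b_1$. The last product in (6) is therefore nonnegative, and

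$$
4DF\ \ge\ F(\kappa F-7b_1)\ \ge\ \kappa_0\,\varphi\,(\varphi-M)\ >\ \kappa_0(\varphi-M)^2=4\varphi'.
$$

Thus $F-\varphi\ge0$ and $D(F-\varphi)>0$ at $(\bar x,\bar t)$. Hence $W\ge F>\varphi$ at the point

$$
\big(\bar x+\sigma c(\bar x,\bar t)\,s,\ \bar t+s\big)
$$

for all small $s>0$. This point satisfies $|x-x_0|\le c_1t$, because $c\le c_1$. If $\bar t<t_1$, it would lie in $E$ for small $s$, contrary to the choice of $\bar t$. This proves the claim.

So (4) holds for all $t<\min\{T,T_0\}$. If $T>T_0$, then $W$ would be bounded on the compact triangle $|x-x_0|\le c_1t$, $0\le t\le T_0$. This contradicts (4), since $\varphi(t)\to\infty$ as $t\to T_0$. Hence $T\le T_0$. ∎

## 3. Deduction of Theorem A

**The coefficients.** Since $h_v=-c$ and $P_v=-c^2$, we have $p_h=c$, and hence $p_{\mu h}=c_\mu$. Reading (3) in the coordinates $(h,\mu)$ gives

$$
c_h=kc^2,\qquad b=c_\mu-\frac{c_hp_\mu}{c}=c\Big(\frac{p_\mu}{c}\Big)_h .
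$$

In particular $\kappa=c_hc^{-1/4}$. By (2), the hypotheses of Theorem 1 hold with $c_1=B_2$, with $\kappa_0=A_3B_2^{-1/4}$, and with $b_1$ any positive bound for $|b|$ on the range of states. The choice $b_1=B_4+B_3B_7/A_2$ always works. Moreover,

$$
|I|=\Big|\int_{h_0}^h\frac{b}{2\sqrt c}\,dh\Big|\le I_1:=\frac{B_1b_1}{\sqrt{A_2}}.
$$

**The threshold.** From $p_t=-c^2u_x$ and $p_x=ch_x+p_\mu$ we get

$$
y+I=-c^{-3/2}(p_t-cp_x),\qquad q-I=-c^{-3/2}(p_t+cp_x).
$$

Therefore $c^{1/4}W=\max\{-y-I,\,-q+I\}$. Set

$$
N=I_1+B_2^{1/4}M=b_1\left(\frac{B_1}{\sqrt{A_2}}+\frac{7\sqrt{B_2}}{A_3}\right). \tag{7}
$$

If $y<-N$ or $q<-N$ at $(x_0,0)$, then $c^{1/4}W>B_2^{1/4}M$ there, and so $W(x_0,0)>M$. Theorem 1 gives $T_*\le T_0<\infty$.

**The gradient at $T_*$.** It remains to apply the usual continuation principle, which is also implicit in [4]. We use the classical local existence theorem [6, 7, 11]:

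> Consider a strictly hyperbolic system $U_t+\mathsf A(U,x)U_x=\mathsf R(U,x)$ with $C^1$ coefficients. Suppose that on a fixed neighbourhood of the range of the data, uniformly in $x$, the coefficients and their first derivatives are bounded and the eigenvalues are separated. Then data with bounded $C^1$ norm have a unique $C^1$ solution for a time $\delta>0$ that depends only on that norm, the neighbourhood and these bounds. The solution is $C^r$ if the coefficients and the data are.

Under the standing assumptions, this applies to (1) with data in $\mathcal K$. Suppose that $\sup_x\max\{|u_x|,|v_x|\}$ were bounded along some sequence $t_n\uparrow T_*$. The solution would then continue to time $t_n+\delta$, with $\delta$ independent of $n$, and hence beyond $T_*$. This is impossible, so the supremum tends to infinity as $t\to T_*$. ∎

## 4. Remarks

**Why the exponent is $7/4$.** For a general exponent $\theta$, identity (5) gives

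$$
c^{\theta}D(c^{-\theta}f)=f\big((2-\theta)kf-\theta\sigma b\big)+(f-g)\Big(\big(\theta-\tfrac32\big)kf+\tfrac12\sigma b\Big).
$$

The choice $\theta=2$ gives the coupled equations of [4, Theorem 1]. Their quadratic part vanishes when $f=g$.

The choice $\theta=3/2$ is Lax's weight. It cancels the product $fg$, but it leaves the term $-\sigma bg/2$, which has no sign. This is the term that the corrector $I$ absorbs.

For $3/2<\theta<2$, the first product is quadratic in $f$, and the second is nonnegative when $f$ is large and $f\ge g$. The uncancelled part of $fg$ thus controls the inhomogeneous term. We took the midpoint of this interval.

**What the proof gains.** The bounds $B_5,B_6,B_8$ in (2) enter neither the threshold (7) nor the lifespan $T_0$. The threshold is linear in $b_1$.

Chen and Young observe that their $N$ is small when the entropy varies mildly. Formula (7) shows that smallness of the first derivative is enough, with the other constants held fixed. For example, the polytropic law $P=Ke^{S(x)}v^{-\gamma}$ has $b=-cS'/(2\gamma)$, and $S''$ plays no role.

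When $P=P(v)$, we have $b=0$, so $b_1$ can be taken arbitrarily small. Theorem 1 then recovers Lax's result that, under the stated bounds on $c$ and $\kappa$, any initial compression leads to breakdown.

**Scope.** Like Theorem A, Theorem 1 assumes bounds on the states of the solution. We do not claim that (7) is numerically smaller than the thresholds of [3, 4, 5] in every medium. The local theory used in Section 3, and the classical small-data blow-up results, are also presented in [8, Chapter 4].
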